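\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Coloring Hasse diagrams of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The disjointness graph of a family of curves has a vertex for each curve and an edge for each pair of curves that do not meet. For every fixed $r\ge5$, we construct $n$ curves in the plane whose disjointness graph has girth at least $r$ and chromatic number at least $n^{1/(r-2)-o(1)}$. This doubles the exponent obtained by Suk and Tomon, and it equals the exponent in the classical probabilistic bound for unrestricted graphs. In the triangle-free case, we raise their bound $\Omega(n^{1/4})$ to $\Omega(n^{1/3}/\log n)$. All the graphs we construct are Hasse diagrams.
\end{abstract}

\section{Introduction}

This note concerns two classes of graphs, one arising from partial orders and the other from curves in the plane.

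In a poset $(P,\prec)$, an element $v$ \emph{covers} $u$ if $u\prec v$ and no element lies strictly between them. The covering pairs form the \emph{Hasse diagram} of $P$, and the underlying undirected graph is the \emph{cover graph} of $P$. A cover graph contains no triangle.

A \emph{curve} is a continuous image of $[0,1]$ in the plane. It is \emph{grounded} if it starts on the $y$-axis and stays in the half-plane $x\ge0$. In the \emph{disjointness graph} of a family of curves, the vertices are the curves, and two of them are adjacent when they have no common point. The two classes are linked by the following consequence of results of Middendorf and Pfeiffer and of Sinden; see \cite[Theorem 1]{PT19}.

\begin{theorem}\label{thm:char} \cite{MiP93}, \cite{Si66}
The cover graphs of finite posets are, up to isomorphism, exactly the triangle-free disjointness graphs of finite families of grounded curves.
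\end{theorem}

The \emph{girth} of a graph is the minimum length of a cycle in it. Erd\H os \cite{Er59} showed that large girth does not prevent large chromatic number. In the sharper form due to Spencer \cite{Sp77}, his theorem gives, for every fixed $r\ge4$, graphs with $n$ vertices, girth at least $r$, and chromatic number
\begin{equation}\label{eq:spencer}
\Omega\left(\frac{n^{1/(r-2)}}{\log n}\right).
\end{equation}
To our knowledge, no larger exponent of $n$ has been obtained for any $r$. For $r=4$, the maximum has order $\sqrt{n/\log n}$ \cite{AKS80,Kim95}.

The bounds known for curves are much smaller. Pach, Tardos, and T\'oth \cite{PaTT17} found triangle-free disjointness graphs of $n$ curves with chromatic number $\Omega(\log n)$. Improving a theorem of Bollob\'as \cite{Bo77} on cover graphs, Pach and Tomon \cite{PT19} obtained $\Omega(\frac1r\log n)$ with girth at least $r$. The first polynomial bounds came from point-line incidences: Suk and Tomon \cite{ST21} reached $\Omega(n^{1/4})$ for triangle-free graphs, and $n^{1/(2r-4)-o(1)}$ for girth at least $r\ge5$. These are the best bounds we are aware of; see also the recent account in \cite{To26}.

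We show that for every $r\ge5$, curves attain the exponent in (\ref{eq:spencer}). Put
$$\kappa_5=6,\qquad \kappa_6=\frac54,\qquad \kappa_r=1\quad\text{for } r\ge7.$$

\begin{theorem}\label{thm:curves}
Let $r\ge5$ be fixed. If $n$ is large enough, then some family of $n$ grounded curves has a disjointness graph of girth at least $r$ and chromatic number
$$\Omega\left(\frac{n^{1/(r-2)}}{(\log n)^{\kappa_r}}\right).$$
Moreover, some family of $n$ grounded curves has a triangle-free disjointness graph of chromatic number $\Omega(n^{1/3}/\log n)$.
\end{theorem}

For $r\ge7$, this matches (\ref{eq:spencer}) up to a constant factor depending on $r$. For every $r\ge5$, a larger exponent would also be an improvement on (\ref{eq:spencer}) for unrestricted graphs.

An $n$-vertex graph with independence number $\alpha$ has chromatic number at least $n/\alpha$. Hence, by Theorem~\ref{thm:char}, Theorem~\ref{thm:curves} follows from the next statement about posets.

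\begin{theorem}\label{thm:posets}
(i) For every sufficiently large $n$, there is an $n$-element poset whose cover graph has independence number $O(n^{2/3}\log n)$.

(ii) For every fixed $r\ge5$ and every sufficiently large $n$, there is an $n$-element poset whose cover graph has girth at least $r$ and independence number $O\big(n^{1-1/(r-2)}(\log n)^{\kappa_r}\big)$.
\end{theorem}

In the triangle-free case, our bound falls short of the exponent $1/2$ of unrestricted graphs. Suk and Tomon \cite{ST21} conjectured that, for some $\varepsilon>0$, cover graphs have chromatic number $O(n^{1/2-\varepsilon})$. We have not been able to decide this conjecture. Theorem~\ref{thm:posets} shows that it would require $\varepsilon\le1/6$.

The proof of part (i) combines two known ideas. The first is that lattice lines whose directions are in convex position are the unique monotone paths between their points. This underlies the constructions of Hesse \cite{He03} and of Coppersmith and Elkin \cite{CE06} in network design; see also \cite{BHT22}. The second is to split the points of each line of a configuration randomly into classes and to join different classes, as done by Dudek and R\"odl \cite{DR11} and by Mubayi and Verstraete \cite{MV19}. Tomon \cite{To26} recently used an ordered version of this device for Hasse diagrams of 2-dimensional posets.

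For part (ii), the edges at a vertex must be spread over many directions, since otherwise short cycles accumulate inside the lines. We therefore replace lattice lines by rounded lines in a continuum of directions. The random splitting, now performed once for each sector of directions, also keeps the rounding errors from adding up.

\section{Cover graphs with small independence number}

This section contains the proof of Theorem~\ref{thm:posets}. Logarithms are natural, $[k]=\{1,\dots,k\}$, and $n$ is always assumed to be large. Implied constants may depend on $r$, and in Lemma~\ref{lem:count} on $j$.

Every vertex $v$ of our graphs will have a position $\bar v=(x(v),y(v),z(v))\in\mathbb Z^3$, and adjacent vertices will have different first coordinates. A path is \emph{monotone} if $x$ increases along it. A \emph{monotone cycle} consists of a monotone path with at least two edges and an edge joining its endpoints.

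Suppose that such a graph $G$ has no monotone cycle. Write $u\prec v$ if $u\neq v$ and a monotone path leads from $u$ to $v$. This is a partial order, and $v$ covers $u$ precisely when $u\prec v$ and all monotone paths from $u$ to $v$ have a single edge. Thus $G$ is a cover graph, and the same argument applies to every subgraph of $G$. This standard observation is also used in \cite{ST21}.

For a real number $a$, let
$$\gamma(a)=(1,a,a^2),\qquad \varphi_a(x,y,z)=z-2ay+a^2x .$$
The linear function $\varphi_a$ satisfies
\begin{equation}\label{eq:convex}
\varphi_a(\gamma(b))=(a-b)^2 .
\end{equation}

\bigskip

\textit{Proof of Theorem \ref{thm:posets}, part (i).} Let $m=\lceil12\log n\rceil$ and $k=\lceil n^{1/3}/m\rceil$. Let $V$ be any set of $n$ points of $[k]\times[mk]\times[m^2k]$. For $i\in[m]$, an \emph{$i$-line} is a line parallel to $\gamma(i)$. Such a line is determined by the values of $y-ix$ and $z-i^2x$, so at most $M=4m^3k^2$ of the $i$-lines meet $V$.

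For each $v\in V$ and $i\in[m]$ independently, toss a fair coin to declare $v$ an \emph{$i$-source} or an \emph{$i$-sink}. Join $u$ and $v$ by an \emph{$i$-edge} if they lie on a common $i$-line, $x(u)<x(v)$, $u$ is an $i$-source, and $v$ is an $i$-sink. Call the resulting graph $G$.

Let $uv$ be an $i$-edge. Then $\varphi_i$ takes the same value at $u$ and $v$. By (\ref{eq:convex}), $\varphi_i$ never decreases along a monotone path, and it increases at each edge that is not an $i$-edge. So a monotone path between $u$ and $v$ consists of $i$-edges. It has no interior vertex, as such a vertex would be both an $i$-sink and an $i$-source. Hence $G$ has no monotone cycle.

Fix $A\subset V$ with $|A|=3M$. For each $i$, pair up the points of $A$ on each $i$-line, leaving out at most one point per line. This produces at least $M$ disjoint pairs, each of which is an $i$-edge with probability $1/4$. These events are mutually independent, also for different $i$. Therefore, the probability that $G$ has an independent set of size $3M$ is at most
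$$n^{3M}(3/4)^{mM}<1 .$$
Since $3M=O(n^{2/3}\log n)$, we are done.\hfill$\Box$

\bigskip

Part (ii) requires two lemmas. The first is a weighted form of Krivelevich's deletion argument \cite{Kr95}, which relies on an inequality of Erd\H os and Tetali \cite{ET90}. If $p$ is a function on the edges of a graph and $A$ is a set of vertices, then $p(A)$ denotes the sum of $p$ over the edges inside $A$. A cycle is \emph{short} if its length is less than $r$.

\begin{lemma}\label{lem:delete}
Let $r\ge4$ and $N\geq 1$ be integers, let $H$ be a graph on $n\ge3$ vertices, and let $p:E(H)\to[0,1]$. Suppose that $p(A)\ge4rN\log n$ for every set $A$ of $N$ vertices, and that every edge $e$ satisfies
\begin{equation}\label{eq:cycles}
\sum_{C}\ \prod_{f\in E(C)\setminus\{e\}}p(f)\le\frac1{20r},
\end{equation}
where $C$ runs over the short cycles through $e$. Then $H$ has a spanning subgraph of girth at least $r$ with no independent set of size $N$.
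\end{lemma}

\begin{proof}
Form $G_0$ by keeping each edge $e$ independently with probability $p(e)$. Choose a maximal family of edge-disjoint short cycles in $G_0$, and remove all their edges. The remaining graph $G$ has girth at least $r$.

Fix a set $A$ of $N$ vertices, and put $\mu=p(A)$. Let $X$ be the number of edges of $G_0$ inside $A$. By Chernoff's inequality, $\mathbb P(X\le\mu/2)\le e^{-\mu/8}$.

Let $Z$ be the maximum number of edge-disjoint short cycles of $G_0$ that each have an edge inside $A$. By (\ref{eq:cycles}), the expected number of short cycles with an edge inside $A$ is at most $\lambda=\mu/(20r)$. Edge-disjoint cycles appear independently, so for $\ell=\lceil\mu/(2r)\rceil$ we get
$$\mathbb P(Z\ge \ell)\le\frac{\lambda^\ell}{\ell!}\le\left(\frac{e\lambda}{\ell}\right)^\ell\le\left(\frac e{10}\right)^\ell\le e^{-\mu/(2r)} .$$
If $Z<\ell$, then at most $rZ<\mu/2$ edges inside $A$ were removed. Thus $A$ is independent in $G$ with probability at most $2e^{-\mu/(2r)}\le2n^{-2N}$. There are at most $n^N$ choices for $A$, and the lemma follows.\hfill$\Box$
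\end{proof}

The second lemma will be used to count paths. Let $j\ge3$ and $k\geq 2$. For $\mathbf a=(a_1,\dots,a_j)\in[0,1]^j$, let $\Delta(\mathbf a)$ be the largest absolute value of the determinant of three of the vectors $\gamma(a_1),\dots,\gamma(a_j)$. For $b\le b'\le b''$, the determinant of $\gamma(b),\gamma(b'),\gamma(b'')$ equals $(b'-b)(b''-b')(b''-b)$. Set
$$F(\mathbf a)=\min\{1/\Delta(\mathbf a),\,k^3\},$$
where $1/0=\infty$. The \emph{spread} of $\mathbf a$ is $\max_l a_l-\min_l a_l$.

\begin{lemma}\label{lem:count}
(a) For every $\xi\in\mathbb R^3$, there are $O(k^{j-3}F(\mathbf a))$ integer vectors $(t_1,\dots,t_j)\in[-k,k]^j$ with
$\big\|\sum_{l=1}^jt_l\gamma(a_l)-\xi\big\|_\infty\le j$.

(b) The integral of $F$ over $[0,1]^j$ is $O(k)$ if $j=3$, $O(\log k)$ if $j=4$, and $O(1)$ if $j\ge5$.

(c) If $j=3$ and $0\le b<b+\sigma\le1$, then
$$\int_b^{b+\sigma}F(b,a,b+\sigma)\,da=O\left(\frac{\log k}{\sigma^{2}}\right).$$
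\end{lemma}

\begin{proof}
(a) The bound $O(k^j)$ is trivial, so assume that $\Delta(\mathbf a)>0$. Take three indices attaining $\Delta(\mathbf a)$, and fix the other $t_l$ in one of $O(k^{j-3})$ ways. The unit cubes centered at the admissible triples have disjoint interiors. The linear map whose columns are the three chosen vectors sends all these cubes into one cube of side $2j+3$, and it multiplies volumes by $\Delta(\mathbf a)$. So there are at most $(2j+3)^3/\Delta(\mathbf a)$ admissible triples.

(b) Suppose that $\Delta(\mathbf a)\le\varepsilon$ and that $\mathbf a$ has spread $\sigma>0$. Each of the $j-2$ coordinates other than the smallest and the largest lies within distance $2\varepsilon/\sigma^2$ of one of these two. It is thus confined to a set of measure at most $\min\{\sigma,4\varepsilon/\sigma^2\}$. Consequently, the set $\{\mathbf a:\Delta(\mathbf a)\le\varepsilon\}$ has measure at most
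$$j^2\int_0^\infty\min\{\sigma,4\varepsilon/\sigma^2\}^{j-2}\,d\sigma=O\big(\varepsilon^{(j-1)/3}\big).$$
Integrating over the level sets of $F$ gives
$$\int_{[0,1]^j} F\le1+O\left(\int_1^{k^3}\lambda^{-(j-1)/3}\,d\lambda\right),$$
which yields the three bounds.

(c) If $\theta$ is the distance from $a$ to the nearer of $b$ and $b+\sigma$, then $\Delta\ge\theta\sigma^2/2$. The integral is therefore at most
$$\frac4{\sigma^2}\int_0^1\min\{1/\theta,k^3\}\,d\theta=\frac{4(1+3\log k)}{\sigma^2},$$
as claimed.\hfill$\Box$
\end{proof}

\textit{Proof of Theorem \ref{thm:posets}, part (ii).} Let $c=c(r)>0$ be a small constant to be chosen later. Define
$$k=\begin{cases}\lceil n^{1/3}\rceil&\text{if }r=5,\\ \lfloor c\,n^{1/4}(\log n)^{3/4}\rfloor&\text{if }r=6,\\ \lfloor c\,n^{1/(r-2)}\log n\rfloor&\text{if }r\ge7,\end{cases}
\qquad\qquad
I=\begin{cases}\lceil3\log k\rceil&\text{if }r=5,\\1&\text{if }r\ge6,\end{cases}$$
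and
$$s=\left\lceil \frac n{k^3}\right\rceil,\quad \rho=\frac1{4I^2},\quad m=\left\lceil\frac{48\log n}\rho\right\rceil,\quad h=60m^2,\quad q=sh,\quad N=24qk^2 .$$
Then $n\le sk^3\le2n$, and $s=1$ if $r=5$. Also, $h=\Theta(\log^6n)$ if $r=5$, and $h=\Theta(\log^2n)$ otherwise. Hence, once $c$ is fixed,
\begin{equation}\label{eq:N}
N\le\frac{48nh}k=O\big(n^{1-1/(r-2)}(\log n)^{\kappa_r}\big).
\end{equation}

Let $V$ be any $n$-element subset of $[k]^3\times[s]$. The position of a vertex is its projection to $[k]^3$. We will define a graph $H$ on $V$ with edge weights $w:E(H)\to(0,1]$. Let $W_j(u,v)$ be the sum, over all paths of $H$ with $j$ edges from $u$ to $v$, of the product of the weights along the path. We require three properties:
\begin{enumerate}
\item $H$ has no monotone cycle;
\item $w(A)\ge\rho qN/48$ for every set $A$ of $N$ vertices;
\item $W_j(u,v)=O(s^{j-1}k^{j-3}E_j)$ for all $u\ne v$ and $3\le j\le r-2$.
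\end{enumerate}
Here $E_3=m\log k$ if $r=5$ and $E_3=k$ if $r\ge6$, while $E_4=\log k$ and $E_j=1$ for $j\ge5$. The constant in property 3 will not depend on $c$.

Let us first see why these properties suffice. Put $p=\beta w$, where $\beta=\frac{192r\log n}{\rho q}$. By property 2, we have $p(A)\ge4rN\log n$ whenever $|A|=N$. Since $\rho m\ge48\log n$, the quantity $D=\beta sk$ satisfies
$$D=\frac{192rk\log n}{60\rho m^2}\le\frac{rk}{15m}.$$
In particular, $\beta\le1$, so $p$ takes values in $[0,1]$. By property 1, $H$ has no triangle. Thus, by property 3 and the inequality $sk^3\ge n$, the left-hand side of (\ref{eq:cycles}) for an edge $uv$ equals
$$\sum_{j=3}^{r-2}\beta^jW_j(u,v)=O\left(\frac1n\sum_{j=3}^{r-2}D^jE_j\right).$$
If $r=5$, this is $O(m^{-2}\log k)=o(1)$. If $r=6$, each of the two terms is $O(k^4/(n\log^3n))=O(c^4)$. If $r\ge7$, then $D=O(c\,n^{1/(r-2)})$, so the term with $j=r-2$ is $O(c^{r-2})$ and the others are $o(1)$.

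Hence (\ref{eq:cycles}) holds when $c$ is small enough. Lemma~\ref{lem:delete} gives a spanning subgraph of $H$ with girth at least $r$ and independence number less than $N$. It is a cover graph by property 1, and (\ref{eq:N}) gives the desired bound.

\smallskip

We turn to the construction of $H$. For $a\in[0,1]$, partition $V$ according to the value of the pair
$$\big(\lfloor y-ax\rfloor,\ \lfloor z-a^2x\rfloor\big),$$
and call the parts \emph{$a$-lines}. There are at most $M=4k^2$ of them. On an $a$-line, the first coordinate determines the position, so at most $s$ of its vertices have any given first coordinate. If $u$ and $v$ are on the same $a$-line and $t=x(v)-x(u)$, then
\begin{equation}\label{eq:round}
\bar v-\bar u=t\gamma(a)+(0,\eta,\eta')\qquad\text{with }|\eta|,|\eta'|<1 .
\end{equation}

For $i\in[m]$, the $i$-th \emph{sector} is the interval $S_i=[\frac{2i-2}{2m},\frac{2i-1}{2m}]$. Each sector has length $\frac1{2m}$, and distinct sectors are at distance at least $\frac1{2m}$.

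Partition $[h,k]$ into sets $T_1,\dots,T_I$ as follows. If $r\ge6$, let $T_1=[h,k]$. If $r=5$, let
$$T_\lambda=[h,k]\cap\big[(3/2)^{\lambda-1},(3/2)^\lambda\big)\qquad(\lambda\in[I]).$$
These sets cover $[h,k]$, because $(3/2)^I>k$.

For each $v\in V$ and $i\in[m]$, declare $v$ an \emph{$i$-source} or an \emph{$i$-sink}, and give it an \emph{$i$-level} in $[I]$. All these choices are uniform and independent. A pair $(u,v)$ is \emph{$i$-active} if $u$ is an $i$-source, $v$ is an $i$-sink, the two have the same $i$-level $\lambda$, and $x(v)-x(u)\in T_\lambda$. Any pair with $x(v)-x(u)\ge h$ is $i$-active with probability exactly $\rho$.

Let $x(u)<x(v)$. A number $a\in S_i$ is a \emph{witness} for $uv$ if $u$ and $v$ lie on the same $a$-line and $(u,v)$ is $i$-active. Let $w(uv)$ be the Lebesgue measure of the set of all witnesses for $uv$, and let $H$ consist of the pairs with $w(uv)>0$. We will see that properties 1 and 3 always hold, and that property 2 holds with positive probability.

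\smallskip

We begin with property 1. Let $uv$ be an edge with $x(u)<x(v)$ and with a witness $a\in S_i$. By (\ref{eq:convex}) and (\ref{eq:round}), if an edge has a witness $b$ and its first coordinate increases by $t$, then the change of $\varphi_a$ along it differs from $t(a-b)^2$ by less than $3$. In particular,
$$\varphi_a(\bar v)-\varphi_a(\bar u)<3 .$$

Suppose that a monotone path with at least two edges leads from $u$ to $v$, and choose a witness for each of its edges. Two consecutive witnesses cannot both lie in $S_i$, since the vertex between the two edges would be an $i$-sink and an $i$-source. So if $\ell$ of the witnesses lie outside $S_i$, then $\ell\ge1$, and at most $\ell+1$ lie in $S_i$. Along an edge of the first kind, $\varphi_a$ increases by more than $h/(2m)^2-3=12$. Along an edge of the second kind, it decreases by less than $3$. Therefore
$$\varphi_a(\bar v)-\varphi_a(\bar u)>12\ell-3(\ell+1)\ge6,$$
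a contradiction.

\smallskip

Next we consider property 2. Fix $A\subset V$ with $|A|=N=6qM$, and let $a\in S_i$. On each $a$-line, list the vertices of $A$ in nondecreasing order of $x$. Cut each list into consecutive groups of size $3q$, discarding fewer than $3q$ vertices per line. At least $(N-3qM)/(3q)=M$ groups arise, and we keep $M$ of them.

Let $u$ be among the first $q$ and $v$ among the last $q$ members of a group. Their $a$-line has more than $q=sh$ vertices with first coordinate in $[x(u),x(v)]$, so $x(v)-x(u)\ge h$. The $q^2$ such pairs in a group split into $q$ matchings of size $q$. Combining the groups, we obtain $q$ edge-disjoint matchings, each with $qM=N/6$ pairs. We choose them to depend only on $A$ and on the partition into $a$-lines. They are then piecewise constant in $a$, and they do not depend on the random choices.

For $l\in[q]$, let $Y_{a,l}$ be the number of $i$-active pairs in the $l$-th matching. It is binomial with parameters $N/6$ and $\rho$, so
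$$\mathbb E\,e^{-Y_{a,l}}=\big(1-\rho(1-e^{-1})\big)^{N/6}\le e^{-\rho N/12}.$$
Let $Y_i$ be the average of $Y_{a,l}$ over $a\in S_i$ and $l\in[q]$. By convexity of the exponential function, $\mathbb E\,e^{-Y_i}\le e^{-\rho N/12}$ as well. The variables $Y_1,\dots,Y_m$ are independent, because $Y_i$ depends only on the choices made for the index $i$. Markov's inequality now gives
$$\mathbb P\left(\sum_{i=1}^mY_i\le\frac{m\rho N}{24}\right)\le e^{-m\rho N/24}\le n^{-2N}.$$
The number $a$ is a witness for each pair counted by $Y_{a,l}$. Hence
$$w(A)\ge\sum_{i=1}^m\int_{S_i}\sum_{l=1}^qY_{a,l}\,da=\frac q{2m}\sum_{i=1}^mY_i .$$
Taking the union bound over $A$, we see that property 2 fails with probability at most $n^{-N}<1$.

\smallskip

It remains to check property 3. For $\mathbf a\in[0,1]^j$, let $R(\mathbf a)$ be the number of paths $u=v_0,v_1,\dots,v_j=v$ in $H$ such that $a_l$ is a witness for $v_{l-1}v_l$ for every $l$. By the definition of $w$,
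$$W_j(u,v)=\int_{[0,1]^j}R(\mathbf a)\,d\mathbf a .$$
For such a path, put $t_l=x(v_l)-x(v_{l-1})$. Given $u$ and $\mathbf a$, the numbers $t_1,\dots,t_j$ determine the positions of all its vertices. So at most $s^{j-1}$ paths share the same $t_1,\dots,t_j$. Moreover, (\ref{eq:round}) gives
\begin{equation}\label{eq:sum}
\Big\|\sum_{l=1}^jt_l\gamma(a_l)-(\bar v-\bar u)\Big\|_\infty\le j .
\end{equation}
By Lemma~\ref{lem:count}(a), we have $R(\mathbf a)=O(s^{j-1}k^{j-3}F(\mathbf a))$. For $r\ge6$, property 3 follows at once from Lemma~\ref{lem:count}(b).

Now let $r=5$, so that $j=3$, $s=1$, and $R(\mathbf a)=O(F(\mathbf a))$. We must show that the integral of $R$ is $O(m\log k)$. Only triples whose coordinates all lie in sectors contribute. Write $b$ for the smallest coordinate of $\mathbf a$ and $\sigma$ for its spread.

If the three coordinates are not all in one sector, then $\sigma\ge\frac1{2m}$. By Lemma~\ref{lem:count}(c), such triples contribute
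$$O\left(\int_{1/(2m)}^1\frac{\log k}{\sigma^2}\,d\sigma\right)=O(m\log k).$$

Suppose that $a_1,a_2,a_3\in S_i$ and $R(\mathbf a)>0$. On any path counted by $R(\mathbf a)$, the $i$-sources and $i$-sinks alternate, and all four vertices have the same $i$-level. Hence $t_1,t_2,t_3$ alternate in sign, and their absolute values lie in an interval of the form $[L,3L/2)$. Their sum $t=x(v)-x(u)$ depends only on $u$ and $v$, and it satisfies
$$|t|=|t_1|-|t_2|+|t_3|>L/2 .$$
Thus $t\ne0$ and $|t_l|<3|t|$ for each $l$. Since $t_1$ and $t_2$ determine $t_3$, it follows that $R(\mathbf a)\le36t^2$. Furthermore, $|\sum_lt_l(a_l-b)|\le6|t|\sigma$, so the second coordinate of (\ref{eq:sum}) yields
$$\left|b-\frac{y(v)-y(u)}t\right|\le6\sigma+\frac3{|t|}.$$
For each $\sigma\ge1/|t|$, this confines $b$ to an interval of length at most $18\sigma$. By Lemma~\ref{lem:count}(c), these triples contribute
$$O\left(\int_{1/|t|}^1\sigma\cdot\frac{\log k}{\sigma^2}\,d\sigma\right)=O(\log^2k).$$
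If $\sigma<1/|t|$, then all three coordinates lie within distance $10/|t|$ of $(y(v)-y(u))/t$. Such triples form a set of measure $O(|t|^{-3})$, on which $R\le36t^2$, so they contribute $O(1)$.

As $m\ge\log k$, the total is $O(m\log k)$. This verifies property 3 for $r=5$ and finishes the proof.\hfill$\Box$

\end{document}
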